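# Patterson–Sullivan measures on the Furstenberg boundary beyond the Anosov directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Zimmer proved existence, uniqueness and ergodicity of Patterson–Sullivan measures on the Furstenberg boundary for $P_\theta$-Anosov and divergent $P_\theta$-transverse groups, for linear forms in the subspace $\mathfrak a_\theta^*$. For Zariski dense groups we extend these results to a cone of full dimension in $\mathfrak a^*$. For Anosov groups we reach an open neighbourhood of the forms of finite exponent in this cone, and show that the critical exponent is analytic there. In rank two we reach every extreme point of the set of forms of exponent at most one, with at most one exception. This is sharp.

## 1. Introduction

Throughout, $G$ is a connected semisimple real algebraic group without compact factors, and $\Gamma<G$ is discrete and Zariski dense. As in [KZ], $\Delta$ is the set of simple roots, $\omega_\alpha$ are the fundamental weights, $\kappa:G\to\mathfrak a^+$ is the Cartan projection, $\mathrm i$ is the opposition involution, $\mathcal F$ is the Furstenberg boundary, and $B$ is the Iwasawa cocycle. Subsets $\theta\subset\Delta$ are nonempty and symmetric. Symmetry loses nothing, since a $P_\theta$-transverse or $P_\theta$-Anosov group has the same property for $\theta\cup \mathrm i^*\theta$.

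For $\phi\in\mathfrak a^*$ put $\bar\phi=\phi\circ\mathrm i$ and
$$\delta^\phi=\inf\Big\{s>0:\sum_{\gamma\in\Gamma}e^{-s\phi\kappa(\gamma)}<\infty\Big\},\qquad \mathcal Q=\{\phi:\delta^\phi\le1\}.$$
A finite measure $\mu$ is *$\phi$-conformal* if $\mu(\gamma E)=\int_Ee^{-\phi B(\gamma,x)}d\mu(x)$ for all $\gamma\in\Gamma$ and Borel sets $E$. A $(\Gamma,\phi,\delta)$-Patterson–Sullivan measure is thus a $\delta\phi$-conformal probability measure, so we normalize $\delta^\phi=1$.

We say that $\phi$ has **property (★)** if the following hold.

1. There is exactly one $\phi$-conformal probability measure $\mu_\phi$ on $\mathcal F$. It is ergodic and gives full mass to the contracting conical limit set. The same holds for $\bar\phi$.
2. Almost every pair in $(\mathcal F\times\mathcal F,\mu_\phi\otimes\mu_{\bar\phi})$ is transverse. The action on this space is *metrically ergodic*: every equivariant measurable map to a separable metric space with an isometric $\Gamma$-action is essentially constant. In particular, the Bowen–Margulis–Sullivan measure on $\Gamma\backslash G/M$ is nonzero and $A$-ergodic.
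3. The measure $\mu_\phi$ is singular to every $\phi'$-conformal measure with $\phi'\ne\phi$.
4. The form $\phi$ is an extreme point of $\mathcal Q$.

### Previous results

Let $\Gamma$ be $P_\theta$-transverse and let $\phi\in\mathfrak a_\theta^*=\operatorname{span}\{\omega_\alpha:\alpha\in\theta\}$ have $\delta^\phi=1$. Assume $\sum e^{-\phi\kappa(\gamma)}=\infty$, which is automatic for Anosov groups. Kim and Zimmer proved the existence, uniqueness, support, singularity and extremality statements above, together with ordinary double ergodicity [KZ, Theorems 1.4, 1.7, 1.8, 1.11 and §§8–10]. This extended the theory for $\theta=\Delta$ and the theory on the partial flag manifold $\mathcal F_\theta$ [Q2, LO, Sa, CZZ].

When $\theta\ne\Delta$, the subspace $\mathfrak a_\theta^*$ is proper. The analyticity of $\delta^\phi$ in [Sa], and the recent $C^1$ theorems of Kim–Oh–Zimmer [KOZ] and Reyes–Wang [RW], are also confined to $\mathfrak a_\theta^*$.

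Outside this subspace, the general results I know of concern existence. Quint [Q2] constructs a measure when $\phi$ is tangent to the growth indicator $\psi_\Gamma$ in a regular direction. Kim–Zimmer [KZ2] construct one on a larger horofunction boundary. For groups with Lipschitz limit set, Pozzetti–Sambarino–Wienhard [PSW] construct a measure for one special form, which Yao [Yao] studies further for maximal representations.

### New results

Define the cone
$$\mathfrak c_\theta=\Big\{\sum_{\alpha\in\Delta}c_\alpha\omega_\alpha:\ c_\alpha\le0\text{ for all }\alpha\notin\theta\Big\}.$$
It contains $\mathfrak a_\theta^*$ and has nonempty interior in $\mathfrak a^*$.

**Theorem 1.**

**(A)** Let $\Gamma$ be $P_\theta$-transverse, and let $\phi\in\mathfrak c_\theta$ have $\delta^\phi=1$. Then $\phi$ has (★) if and only if $\sum_\gamma e^{-\phi\kappa(\gamma)}=\infty$.

**(B)** Let $\Gamma$ be $P_\theta$-Anosov, with word length $|\cdot|$. There is an open cone $\mathcal U\subset\mathfrak a^*$, containing every $\phi\in\mathfrak c_\theta$ with $\delta^\phi<\infty$, on which $\delta^\phi$ is finite, positive and real analytic. The hypersurface $\{\phi\in\mathcal U:\delta^\phi=1\}$ has definite second fundamental form. Each of its points has (★) and satisfies $\sum_{|\gamma|=n}e^{-\phi\kappa(\gamma)}\asymp1$.

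**(C)** Let $\Gamma$ be $P_\theta$-Anosov with $\Delta\smallsetminus\theta=\{\beta\}$. Then every $\phi\in\mathfrak a^*$ with $\delta^\phi=1$ and $\phi>\psi_\Gamma$ on $(\mathfrak a^+\cap\ker\beta)\smallsetminus\{0\}$ has (★).

The cone $\mathfrak c_\theta$ contains all simple roots in $\theta$. For projective Anosov subgroups of $\mathrm{SL}_d(\mathbb R)$ it contains the unstable Jacobians $(p+1)\omega_1-\omega_{p+1}$ of [PSW]. These forms usually lie outside $\mathfrak a_\theta^*$.

**Corollary 2.** Let $G$ have rank two, and let $\Gamma$ be Anosov with respect to any proper parabolic subgroup. Then every extreme point of $\mathcal Q$, with at most one exception, has (★). Moreover, $\psi_\Gamma$ is $C^1$ on the interior of the limit cone.

Property (★) forces extremality, and the exception does occur (§7).

I assume Zariski density, as do the Patterson–Sullivan theorems in the introduction of [KZ]. Their Theorem 8.1 allows weaker irreducibility, which I do not treat. I do not know whether (C) holds when $|\Delta\smallsetminus\theta|\ge2$.

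### Method

All three parts rest on an energy criterion, Theorem 5, which holds for every Zariski dense discrete group and uses neither amenability nor a boundary map. It combines Frostman's energy method with the second moment method [AS] and a differentiation argument in the spirit of [BF, KZ].

The sign condition defining $\mathfrak c_\theta$ corresponds to nonnegative moments of random matrix products [GL]. Part (B) adapts Le Page's contraction method. For shifts of finite type, small negative moments were treated by Rush [Ru], and phase transitions were found in [MQ]. The decomposition used for (C) follows the idea of growth-gap arguments such as [Ya].

## 2. Preliminaries

We use the Tits representations; see [BQ, Chapter 6] or [KZ, §3]. For each $\alpha\in\Delta$ there is an irreducible representation $g\mapsto g_\alpha$ on a Euclidean space $V_\alpha$, in which $K$ acts orthogonally and $A$ symmetrically. After rescaling $\omega_\alpha$ by a positive constant,
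$$\log\|g_\alpha\|=\omega_\alpha\kappa(g),\qquad \log\frac{\sigma_1(g_\alpha)}{\sigma_2(g_\alpha)}=\alpha\kappa(g).$$
Write $\hat g_\alpha=g_\alpha/\|g_\alpha\|$ and $\operatorname{gap}(g)=\min_{\alpha\in\Delta}\alpha\kappa(g)$.

A flag $x$ determines, equivariantly, a line $\zeta_\alpha(x)\subset V_\alpha$ and a hyperplane $\zeta^*_\alpha(x)$ containing it. For $\alpha\in\theta$ these maps factor through $\mathcal F_\theta$. Two points $x,y\in\mathcal F_\theta$ are transverse exactly when $\zeta_\alpha(x)\not\subset\zeta_\alpha^*(y)$ for all $\alpha\in\theta$.

Let $Y$ be the compact space of tuples $x=(x_\alpha)_{\alpha\in\Delta}$ of positive semidefinite endomorphisms of norm one, with metric $d(x,y)=\max_\alpha\|x_\alpha-y_\alpha\|$. Define a $G$-action and a continuous cocycle on $Y$ by
$$(gx)_\alpha=\frac{g_\alpha x_\alpha g_\alpha^*}{\|g_\alpha x_\alpha g_\alpha^*\|},\qquad \omega_\alpha B(g,x)=\log\|g_\alpha x_\alpha^{1/2}\|.$$
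Embed $\mathcal F$ in $Y$ by the orthogonal projections onto the lines $\zeta_\alpha(x)$. On $\mathcal F$, this $B$ is the Iwasawa cocycle. At $o=(\mathrm{Id})_\alpha$ we have $B(g,o)=\kappa(g)$. Put $X=\overline{Go}$, which contains $\mathcal F$. For each $g$ choose a Cartan decomposition $g=ke^{\kappa(g)}k'$ and put $U(g)=kP_\Delta\in\mathcal F$.

Define the *defects*
$$D_\alpha(g,x)=\omega_\alpha\big(\kappa(g)-B(g,x)\big)=-\log\|\hat g_\alpha x_\alpha^{1/2}\|\ge0,$$
and put $D_\theta=\max_{\alpha\in\theta}D_\alpha$ and $D=D_\Delta$. The *shadows* are
$$O^\theta_R(g)=\{gx:D_\theta(g,x)<R\},\qquad O_R(g)=O_R^\Delta(g)\subset O_R^\theta(g).$$
As in [KZ], a flag is a *contracting conical limit point* if it lies in $\bigcap_nO_R(\gamma_n)$ for some $R$ and some $\gamma_n\in\Gamma$ with $\operatorname{gap}(\gamma_n)\to\infty$.

The cocycle identity gives
$$D_\alpha(gh,x)+D_\alpha(g,ho)=D_\alpha(g,hx)+D_\alpha(h,x).\tag{2.1}$$
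Both $D(h,x)$ and $D(g,ho)$ are at most $C_h=\max_\alpha\log(\|h_\alpha\|\|h_\alpha^{-1}\|)$. Hence
$$O^\theta_R(gh)\subset O^\theta_{R+C_h}(g),\qquad hO^\theta_R(g)\subset O^\theta_{R+C_h}(hg).\tag{2.2}$$
For $\phi=\sum c_\alpha\omega_\alpha$ write $w(g)=w_\phi(g)=e^{-\phi\kappa(g)}$. Then
$$e^{-\phi B(g,x)}=w(g)e^{\sum c_\alpha D_\alpha(g,x)},\qquad w(gh)=w(g)w(h)e^{\sum c_\alpha D_\alpha(g,ho)}.\tag{2.3}$$

**Lemma 3.** For $g,h\in G$ and $x\in Y$:

- (a) $\|(hx)_\alpha-U(h)_\alpha\|\le4e^{D_\alpha(h,x)-\alpha\kappa(h)}$.
- (b) $e^{D_\alpha(gh,x)}\le e^{D_\alpha(h,x)}+3e^{D_\alpha(g,hx)+2D_\alpha(h,x)-\alpha\kappa(h)}$.
- (c) $\alpha\kappa(gh)\ge\alpha\kappa(g)+\alpha\kappa(h)-2D_\alpha(g,ho)$.
- (d) If $x,y\in\mathcal F$, then $d(hx,hy)\le e^{D(h,x)+D(h,y)-\operatorname{gap}(h)}d(x,y)$.

*Proof.* Drop the index $\alpha$ on matrices. Put $\Pi=U(h)_\alpha$ and
$$\rho=\|(1-\Pi)\hat h\|=e^{-\alpha\kappa(h)},\quad a=\|\hat hx^{1/2}\|=e^{-D_\alpha(h,x)},\quad b=\|\hat g\hat hx^{1/2}\|=ae^{-D_\alpha(g,hx)}.$$
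The norm-one matrix $(hx)_\alpha$ is within $2\rho/a$ of $\Pi(hx)_\alpha\Pi$, which is a nonnegative multiple of $\Pi$. This gives (a).

Since $\Pi$ has rank one, $\|\hat g\Pi\|(a-\rho)\le b+\rho$. Also $\|\hat g\hat h\|\le\|\hat g\Pi\|+\rho$. Thus $a\|\hat g\hat h\|\le b+3\rho$, and dividing by $ab$ gives (b).

Part (c) is the submultiplicativity of $\sigma_1\sigma_2$. Part (d) follows from $\|hv\wedge hv'\|\le\sigma_1\sigma_2\|v\wedge v'\|$. ∎

Irreducibility and Zariski density give the following fact, since finitely many nonempty Zariski open subsets of $G$ have a common point in $\Gamma$.

**(I)** Given finitely many pairs of nonzero $S_j,T_j\in\operatorname{End}(V_{\alpha_j})$, some $\gamma\in\Gamma$ satisfies $S_j\gamma_{\alpha_j}T_j\ne0$ for all $j$.

We also use Benoist's theorems [Be; BQ, Chapter 6]. The Jordan projections $\lambda(g)$ of the loxodromic elements $g\in\Gamma$ span $\mathfrak a$. The limit set $\Lambda=\overline{\Gamma o}\cap\mathcal F$ is the unique minimal closed invariant subset of $\mathcal F$. It contains the attracting fixed points $g^+$, and $B(g,g^+)=\lambda(g)$.

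**Lemma 4.**

- (a) Every $\phi\in\mathcal Q$ has a conformal probability measure on $Y$.
- (b) There are $R_0$ and a finite set $F\subset\Gamma$ such that, for all $g,g'\in G$ and $x,x'\in Y$, some $f\in F$ satisfies $D(g,fx)<R_0$ and $D(g',fx')<R_0$.
- (c) Let $\mu$ be a $\phi$-conformal probability measure on $Y$. There is $c>0$ with $\mu\{D(g,\cdot)<R_0,\ D(g',\cdot)<R_0\}\ge c$ for all $g,g'\in G$. For $R\ge R_0$ we have $\mu(O_R(\gamma))\asymp_Rw(\gamma)$.

*Proof.* (a) For $s>1$, the sum $\sum_\gamma w(\gamma)^s\,\mathrm{Dirac}_{\gamma o}$ is finite and $s\phi$-conformal. Normalize it and take a weak limit as $s\downarrow1$.

(b) Apply (I) and compactness to $2|\Delta|$ pairs of norm-one endomorphisms. This gives a finite set $F$ such that $\max_{f\in F}\min_j\|S_jf_{\alpha_j}T_j\|$ is uniformly bounded below. Use the pairs $(\hat g_\alpha,x_\alpha^{1/2})$ and $(\hat g'_\alpha,(x'_\alpha)^{1/2})$.

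(c) By (b), the $F^{-1}$-translates of the given set cover $Y$. Elements of $F^{-1}$ distort $\mu$ by bounded factors, which gives $c$. The shadow estimate then follows from (2.3). ∎

## 3. An energy criterion

Write $\gamma\sim_R\gamma'$ if $O_R(\gamma)$ meets $O_R(\gamma')$, or if $O_R(\gamma^{-1})$ meets $O_R(\gamma'^{-1})$.

**Theorem 5.** Let $\phi\in\mathcal Q$. Suppose there are finitely supported probability measures $p_n$ on $\Gamma$ such that:

- **(E1)** for every $R$, $\displaystyle\ \sup_n\sum_{\gamma\sim_R\gamma'}\frac{p_n(\gamma)p_n(\gamma')}{\max(w(\gamma),w(\gamma'))}<\infty$;
- **(E2)** for every $T$, $\ p_n\{\operatorname{gap}\le T\}\to0$.

Then $\phi$ has (★).

*Proof.* The hypotheses also hold for $\bar\phi$, with the measures $\gamma\mapsto p_n(\gamma^{-1})$. Passing to a subsequence, assume that $U_*p_n$ converges to a probability measure $\nu$ on $\mathcal F$.

**Step 1: domination.** Fix $R\ge R_0$. Let $m$ be a finite measure on $Y$ with $m(O_R(\gamma))\ge c\,w(\gamma)$ for all $\gamma$. We claim that $\nu\ll m$. Put
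$$f_n=\sum_\gamma p_n(\gamma)\frac{\mathbf 1_{O_R(\gamma)}}{m(O_R(\gamma))}.\tag{3.1}$$
For any two shadows,
$$\frac{m(O\cap O')}{m(O)m(O')}\le\frac1{\max(m(O),m(O'))}.$$
So (E1) bounds $f_n$ in $L^2(m)$. By (E2) and Lemma 3(a), $f_nm\to\nu$ weakly. Any weak $L^2$ limit of $(f_n)$ is therefore a density for $\nu$.

**Step 2: uniqueness and support.** By Lemma 4(c) and Step 1, $\nu\ll\mu$ for every nonzero $\phi$-conformal measure $\mu$ on $Y$. Suppose two conformal probability measures differ. The positive and negative parts of their difference are then nonzero, conformal and mutually singular, which is impossible.

So there is exactly one $\phi$-conformal probability measure $\mu$ on $Y$. Restrictions of $\mu$ to invariant sets are conformal, so $\mu$ is ergodic. Since $\nu(\mathcal F)=1$, it follows that $\mu(\mathcal F)=1$.

Take $m=\mu$ in (3.1), and let $E_T=\bigcup_{\operatorname{gap}(\gamma)>T}O_R(\gamma)$. By (E2), $\int_{E_T}f_n\,d\mu\to1$. Cauchy–Schwarz bounds $\mu(E_T)$ below, independently of $T$. Hence $\mu(\bigcap_TE_T)>0$. The contracting conical limit set is invariant by (2.2), so it is conull. This proves (★1).

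**Step 3: two averaging estimates.** Let $\mathcal G_R(\gamma)=\{x:D(\gamma,x)<R\}$. By (2.3) and Lemma 4(c), for every Borel set $E$,
$$\sum_\gamma p_n(\gamma)\,\mu\big(\mathcal G_R(\gamma)\cap\gamma^{-1}E\big)\le C_R\int_Ef_n\,d\mu\le C'_R\,\mu(E)^{1/2}.\tag{3.2}$$
Let $u$ be a measurable map from $\mathcal F$ to a separable metric space, with metric $d'\le1$. We claim that
$$\sum_\gamma p_n(\gamma)\iint_{\mathcal G_R(\gamma)^2}d'\big(u(\gamma x),u(\gamma x')\big)\,d\mu(x)\,d\mu(x')\longrightarrow0.\tag{3.3}$$
By Lusin's theorem, $u$ is uniformly continuous on a compact set of measure at least $1-\varepsilon$. By (3.2), the terms with $\gamma x$ or $\gamma x'$ outside this set contribute at most $2C_R'\sqrt\varepsilon$. The remaining contribution tends to zero by (E2) and Lemma 3(a). This proves (3.3).

**Step 4: proper subspaces are null.** For a subspace $W\subset V_\alpha$ let $E_W=\{x\in\mathcal F:\zeta_\alpha(x)\subset W\}$. Suppose $\mu(E_W)>0$ for some proper $W$, and choose $W$ of minimal dimension. Distinct translates of $W$ then give essentially disjoint sets, and their union is conull by ergodicity. This defines an equivariant map $u$ from $\mathcal F$ to the discrete space $\Gamma W$.

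The set $N=\{(x,x'):u(x)\ne u(x')\}$ is invariant. By Lemma 4(b),
$$\mu^2(N)\le C\mu^2\big(N\cap\mathcal G_{R_0}(\gamma)^2\big)\quad\text{for all }\gamma.$$
Averaging over $p_n$ and using (3.3) gives $\mu^2(N)=0$. So $u$ is constant and $W$ is invariant, contradicting irreducibility.

Thus $\mu(E_W)=0$ for all proper $W$. By Fubini's theorem, $\mu\otimes\bar\mu$-almost every pair is transverse, where $\bar\mu=\mu_{\bar\phi}$.

By compactness of the norm-one endomorphisms, it also follows that $\sup_g\mu\{D(g,\cdot)\ge R\}\to0$ as $R\to\infty$. This has two consequences:

- (3.3) holds with $\mathcal G_R(\gamma)$ replaced by $\mathcal F$. Call this statement (3.3′).
- By (3.2), there is $\varepsilon_0>0$ such that $\mu(E)<\varepsilon_0$ implies $\sum_\gamma p_n(\gamma)\mu(\gamma^{-1}E)\le\frac12$ for all $n$.

**Step 5: metric ergodicity.** Let $u:\mathcal F^2\to(\mathcal Z,d')$ be equivariant for an isometric action. Truncating the metric, assume $d'\le1$. Put
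$$V(x)=\iint d'\big(u(x,y),u(x,y')\big)\,d\bar\mu(y)\,d\bar\mu(y').$$
Equivariance gives
$$V(\gamma x)=\iint d'\big(u(x,\gamma^{-1}y),u(x,\gamma^{-1}y')\big)\,d\bar\mu(y)\,d\bar\mu(y').$$
In particular $\{V=0\}$ is invariant. Apply (3.3′) for $\bar\phi$ to the map $y\mapsto u(\cdot,y)$, with values in the separable space $L^1(\mu;\mathcal Z)$. We obtain
$$\sum_\gamma p_n(\gamma)\int V(\gamma x)\,d\mu(x)\to0.$$
If $V>0$ almost everywhere, choose $t>0$ with $\mu\{V<t\}<\varepsilon_0$. The sum is then at least $t/2$, a contradiction.

So $V=0$ almost everywhere, by ergodicity, and $u$ depends only on $x$. Since the action is isometric, (3.3′) now says that $u$ is constant. Finally, $A$-invariant subsets of $\Gamma\backslash G/M$ correspond to $\Gamma$-invariant sets of transverse pairs. This proves (★2).

**Step 6: coboundaries.** *If $\psi\in\mathfrak a^*$, $u$ is a measurable real function, and $\psi B(\gamma,x)=u(\gamma x)-u(x)$ almost everywhere for all $\gamma$, then $\psi=0$.*

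By (3.3′), there is a sequence $\gamma_n$ with $u(\gamma_nx)-u(\gamma_nx')\to0$ for almost all $(x,x')$. We may assume $(\hat\gamma_n)_\alpha\to S_\alpha$ for all $\alpha$. Writing $\psi=\sum b_\alpha\omega_\alpha$, we have
$$u(x)=u(\gamma_nx)-\psi\kappa(\gamma_n)+\sum b_\alpha D_\alpha(\gamma_n,x).$$
Hence, up to a constant, $u$ agrees almost everywhere with $v(x)=-\sum b_\alpha\log\|S_\alpha x_\alpha\|$. The function $v$ is continuous on the open conull set $\Omega=\{x:S_\alpha x_\alpha\ne0\text{ for all }\alpha\}$. Therefore $\psi B(g,x)=v(gx)-v(x)$ at every point of $\operatorname{supp}\mu\cap\Omega\cap g^{-1}\Omega$.

By (I), each loxodromic element of $\Gamma$ has a conjugate $g\in\Gamma$ with $g^+\in\Omega$. Since $g^+\in\Lambda\subset\operatorname{supp}\mu$, we get $\psi\lambda(g)=0$. So $\psi=0$ by Benoist's theorem.

**Step 7: singularity and extremality.** Let $\mu'$ be a $\phi'$-conformal measure on $Y$ that is not singular to $\mu$. Its absolutely continuous part $h\mu$ is $\phi'$-conformal, and $h>0$ almost everywhere by ergodicity. Then
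$$(\phi-\phi')B(\gamma,x)=\log h(\gamma x)-\log h(x),$$
so $\phi'=\phi$ by Step 6. This proves (★3).

Suppose $\phi=t\phi_1+(1-t)\phi_2$ with $\phi_j\in\mathcal Q$ and $0<t<1$. Take $\phi_j$-conformal probability measures $\mu_j$ on $Y$. Since $w_\phi\le w_{\phi_1}+w_{\phi_2}$, Step 1 gives $\nu\ll\mu_1+\mu_2$. Also $\nu\ll\mu$. So some $\mu_j$ is not singular to $\mu$, and then $\phi_j=\phi$. This proves (★4). ∎

## 4. Transverse groups: proof of (A)

Let $\Gamma$ be $P_\theta$-transverse. This means that $\alpha\kappa(\gamma)\to\infty$ as $\gamma\to\infty$ for each $\alpha\in\theta$, and that distinct points of the limit set $\Lambda_\theta\subset\mathcal F_\theta$ are transverse.

For $\gamma_n\to\infty$, write $\gamma_n\to a$ if the image of $U(\gamma_n)$ in $\mathcal F_\theta$ tends to $a$. If $\gamma_n\to a^+$, $\gamma_n^{-1}\to a^-$ and $\alpha\in\theta$, then every limit of $(\hat\gamma_n)_\alpha$ has image $\zeta_\alpha(a^+)$ and kernel $\zeta^*_\alpha(a^-)$ [KZ2, Lemma 3.5]. Consequently:

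**(T)** If $\gamma_n^{-1}\to a$ and $\eta_n\to b$, then $D_\theta(\gamma_n,\eta_no)$ is bounded when $a\ne b$, and tends to infinity when $a=b$.

Put $\ell(\gamma)=\sum_{\alpha\in\theta}\omega_\alpha(\kappa(\gamma)+\kappa(\gamma^{-1}))$. This function is proper and invariant under inversion, and
$$\ell(\gamma)+\ell(\eta)-\ell(\gamma\eta)\asymp D_\theta(\gamma,\eta o).$$

**Lemma 6.** For each $R$ there is $C$ with the following property. If $O_R^\theta(\gamma)$ meets $O_R^\theta(\gamma\eta)$ and $\ell(\gamma)\le\ell(\gamma\eta)$, then
$$D_\theta(\gamma,\eta o)\le C,\qquad \ell(\eta)\le\ell(\gamma\eta)-\ell(\gamma)+C,\qquad O_R^\theta(\gamma\eta)\subset O^\theta_{R+C}(\gamma).$$

*Proof.* The first assertion implies the others, using (2.1) for the third. Suppose it fails, so that $D_\theta(\gamma_n,\eta_no)\to\infty$ along a sequence of such pairs. Then $\gamma_n$, $\eta_n$ and $\gamma_n'=\gamma_n\eta_n$ all tend to infinity. Pass to a subsequence with $\gamma_n'^{-1}\to a$ and $\eta_n^{-1}\to b$.

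If $a\ne b$, then (T) gives $\ell(\gamma_n)=\ell(\gamma_n')+\ell(\eta_n)+O(1)$. This contradicts $\ell(\gamma_n)\le\ell(\gamma'_n)$. So $a=b$, and for $\alpha\in\theta$ the limits of $(\hat\gamma'_n)_\alpha$ and $(\hat\eta_n)_\alpha$ have the same kernel.

Choose $\gamma_n'x_n$ in both shadows. Since $D_\theta(\gamma_n',x_n)<R$, the equality of kernels shows that $D_\theta(\eta_n,x_n)$ is bounded. Also $D_\theta(\gamma_n,\eta_nx_n)<R$. By (2.1), $D_\theta(\gamma_n,\eta_no)$ is bounded, a contradiction. ∎

Now let $\phi\in\mathfrak c_\theta$ have $\delta^\phi=1$, and let $\mu$ be a $\phi$-conformal probability measure on $Y$. The sign condition enters through (2.3), which gives
$$D_\theta(g,x)\le R\ \Rightarrow\ e^{-\phi B(g,x)}\le C_Rw(g),\qquad D_\theta(g,ho)\le R\ \Rightarrow\ w(gh)\le C_Rw(g)w(h).\tag{4.1}$$
With Lemma 4(c), this shows that for $R\ge R_0$,
$$\mu(O_R^\theta(\gamma))\asymp_R\mu(O_R(\gamma))\asymp_Rw(\gamma).\tag{4.2}$$

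If $\sum w(\gamma)<\infty$, then Borel–Cantelli shows that the contracting conical limit set is null, so (★) fails. Assume from now on that the series diverges. Put
$$W_n=\sum_{\ell(\gamma)\le n}w(\gamma),\qquad p_n=W_n^{-1}\,w\,\mathbf 1_{\{\ell\le n\}}.$$

**Verification of (E1).** By Lemma 6, the shadows $O^\theta_{R_0}(\gamma)$ with $n<\ell(\gamma)\le n+1$ have bounded multiplicity. Hence
$$W_{n+1}-W_n\le C.\tag{4.3}$$
Consider a pair $\gamma,\gamma\eta$ in the support of $p_n$ as in Lemma 6. By (4.1), its term in (E1) is at most $w(\gamma\eta)/W_n^2\le Cw(\gamma)w(\eta)/W_n^2$. Moreover $\ell(\eta)\le n+C$.

So all pairs with intersecting $\theta$-shadows contribute at most $2CW_nW_{n+C}/W_n^2$, which is bounded by (4.3). The same argument for $\bar\phi\in\mathfrak c_\theta$ handles the inverses. This proves (E1). It also shows, as in Step 1, that for $R\ge R_0$ the functions
$$F_{n,R}=\sum_\gamma p_n(\gamma)\frac{\mathbf 1_{O_R^\theta(\gamma)}}{\mu(O^\theta_R(\gamma))}$$
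are bounded in $L^2(\mu)$.

**Verification of (E2).** Let $\nu_\gamma$ be the normalized restriction of $\mu$ to $O^\theta_{R_0}(\gamma)$. By (4.2), there is $c_0>0$ with
$$\nu_\gamma(O_{R_0}(\gamma))\ge c_0\quad\text{for all }\gamma.\tag{4.4}$$
We first show that for $h\in\Gamma$ and $f\in C(Y)$,
$$\sum_\gamma p_n(\gamma)\,|\nu_{\gamma h}(f)-\nu_\gamma(f)|\to0.\tag{4.5}$$
Let $\bar f$ be the conditional expectation of $f$ given the coordinates $(x_\alpha)_{\alpha\in\theta}$. The $\theta$-shadows depend only on these coordinates, so we may replace $f$ by $\bar f$. Choose a continuous function $v$ of these coordinates with $\|\bar f-v\|_{L^2(\mu)}<\varepsilon$, and put $R=R_0+C_h$.

By (2.2) and (4.2), both $\nu_\gamma$ and $\nu_{\gamma h}$ are at most a constant times the normalized restriction of $\mu$ to $O_R^\theta(\gamma)$. The constant depends on $h$ but not on $\gamma$. So the sum in (4.5) is at most
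$$C\int|\bar f-v|F_{n,R}\,d\mu+\sum_\gamma p_n(\gamma)\operatorname{osc}\big(v,O_R^\theta(\gamma)\big).$$
The first term is $O(\varepsilon)$. The second tends to zero by Lemma 3(a), because $W_n\to\infty$. This proves (4.5).

Suppose (E2) fails. Then there are $\alpha$ and $T$ such that $p_n\{\alpha\kappa\le T\}$ is bounded below along a subsequence. By (4.5) and a diagonal argument, there are $\gamma_k\in\Gamma$ and a probability measure $m$ on $Y$ such that
$$\alpha\kappa(\gamma_k)\le T,\qquad(\hat\gamma_k)_\alpha\to S,\qquad\nu_{\gamma_kh}\to m\ \text{ for every }h\in\Gamma.$$
The first condition forces $\operatorname{rank}S\ge2$.

Let $g\in\Gamma$ be loxodromic with $S\zeta_\alpha(g^+)\ne0$. Let $N$ be a closed neighbourhood of the orthogonal projection onto the line $S\zeta_\alpha(g^+)$. As $j\to\infty$, every limit of $Sg_\alpha^j/\|Sg_\alpha^j\|$ has this line as its image.

By Lemma 3(a), for a large fixed $j$ and all large $k$, the shadow $O_{R_0}(\gamma_kg^j)$ lies in $\{x:x_\alpha\in N\}$. By (4.4), $m\{x_\alpha\in N\}\ge c_0$. So the $\alpha$-marginal of $m$ has an atom of mass at least $c_0$ at each such line.

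There are infinitely many such lines. Indeed, the preimage of a line under $S$ is a proper subspace, and by (I) we can conjugate $g$ so that $\zeta_\alpha(g^+)$ avoids any finitely many proper subspaces. This contradicts $m(Y)=1$.

So (E2) holds, and Theorem 5 proves (A). ∎

## 5. Anosov groups: property (★) near the cone

Let $\Gamma$ be $P_\theta$-Anosov. We use these standard facts [KLP, BPS]. The group $\Gamma$ is hyperbolic and $P_\theta$-transverse. For $\alpha\in\theta$ we have $\alpha\kappa(\gamma)\ge c|\gamma|-C$. Convergence to a point of $\partial\Gamma\cong\Lambda_\theta$ agrees with the convergence used in §4.

Put $\Sigma_n=\{\gamma:|\gamma|=n\}$ and $Z_n=Z_n(\phi)=\sum_{\gamma\in\Sigma_n}w(\gamma)$.

By (T) and compactness, on any set of pairs $(\gamma,\eta)$,
$$D_\theta(\gamma,\eta o)\text{ is bounded}\iff|\gamma|+|\eta|-|\gamma\eta|\text{ is bounded}.\tag{5.1}$$
Call a product $\gamma\eta$ *geodesic* if $|\gamma\eta|=|\gamma|+|\eta|$. Let $R_1$ bound $D_\theta(\gamma,\eta o)$ over all geodesic products.

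By Lemma 6 and (5.1), each shadow $O_R^\theta(\gamma)$ with $\gamma\in\Sigma_n$ meets at most $C_R$ others from $\Sigma_n$. Lemma 4 then gives $\sup_nZ_n<\infty$ whenever $\phi\in\mathcal Q$. Since $|\phi\kappa(\gamma)|\le C|\gamma|$, we also have:
$$\text{if }\delta^\phi=1,\text{ then }Z_n\text{ does not decay exponentially.}\tag{5.2}$$
The same inequality and the exponential growth of $\Gamma$ show that $\delta^\phi>0$ for every $\phi$.

**Lemma 7.** Let $\delta^\phi=1$. Suppose that $\limsup Z_n>0$, and that $\sum_{\gamma\in\Sigma_n,\ \operatorname{gap}(\gamma)\le T}w(\gamma)\to0$ for every $T$. Then $\phi$ has (★).

*Proof.* Take $p_n=Z_n^{-1}w\mathbf 1_{\Sigma_n}$ along a subsequence on which $Z_n$ is bounded below. Then (E2) holds. The sum in (E1) is at most $C_R'/Z_n$. Apply Theorem 5. ∎

Fix $\phi_0\in\mathfrak c_\theta$ with $\delta^{\phi_0}=1$, and write $w_0=w_{\phi_0}$. By (4.1),
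$$w_0(\gamma\eta)\le Cw_0(\gamma)w_0(\eta)\quad\text{for geodesic products.}\tag{5.3}$$
Thus $Z_{n+k}(\phi_0)\le CZ_n(\phi_0)Z_k(\phi_0)$, and (5.2) forces $Z_n(\phi_0)\ge1/C$ for $n\geq1$. So the series diverges and §4 applies. Write $\mu=\mu_{\phi_0}$.

We have $\max_{\Sigma_n}w_0\to0$, because $\sum w_0^2<\infty$. By (5.3) this decay is exponential, so $\phi_0\kappa(\gamma)\ge c|\gamma|-C$. It follows that
$$\delta^\phi=1+O(\|\phi-\phi_0\|)\quad\text{for }\phi\text{ near }\phi_0.\tag{5.4}$$

**Lemma 8.** There is $\varepsilon\in(0,1)$ such that
$$\sup_n\sup_{x\in X}\sum_{\gamma\in\Sigma_n}w_0(\gamma)e^{4\varepsilon D(\gamma,x)}<\infty.$$
Moreover, $\liminf_{k\to\infty}\varrho_k=0$, where
$$\varrho_k=\sup_{x\in X}\sum_{\gamma\in\Sigma_k}w_0(\gamma)e^{2\varepsilon D(\gamma,x)-\varepsilon\operatorname{gap}(\gamma)}.$$

*Proof.* Fix $g\in G$ and $\alpha\in\Delta$, and put $\tau(x)=D_\alpha(g,x)$. All constants below are independent of $g$. We have $\tau(o)=0$. Multiplying $\gamma$ on the right by a generator changes $\tau(\gamma o)$ by at most a constant $b$. For integers $t\ge0$ put
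$$\Omega_t=\bigcup_{\tau(\gamma o)\ge t}O^\theta_{R_0}(\gamma),\qquad I_t=\{\gamma:t\le\tau(\gamma o)\le t+b\}.$$
Every $\gamma$ with $\tau(\gamma o)\ge t$ has a geodesic prefix in $I_t$. By (2.1), the shadows $O^\theta_{R_0+R_1}(\gamma)$ with $\gamma\in I_t$ cover $\Omega_t$.

Select a disjoint subfamily greedily, in order of increasing $\ell$, and let $J\subset I_t$ be its index set. By Lemma 6, a bounded enlargement of the selected shadows covers $\Omega_t$. So (4.2) gives $\mu(\Omega_t)\le C\sum_{\gamma\in J}w_0(\gamma)$.

For $\gamma\in J$, consider the set of points $\gamma x$ with $D(\gamma,x)<R_0$ and $D(g\gamma,x)<R_0$. These sets are disjoint and lie in $\Omega_t$. By Lemma 4(c) and (2.3), each has measure at least $c\,w_0(\gamma)$. By (2.1), $|\tau(\gamma x)-\tau(\gamma o)|\le R_0$ on it. Hence
$$\mu(\Omega_t)\le C\mu\big(\Omega_t\cap\{|\tau-t|\le b+R_0\}\big).$$
The sets $\Omega_t$ decrease, and the sets $\{|\tau-t|\le b+R_0\}$ have bounded multiplicity. Summing gives
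$$\sum_{s\ge t}\mu(\Omega_s)\le C'\mu(\Omega_t).$$
So these tail sums shrink by a factor $1-1/C'$ at each step, and $\mu(\Omega_t)\le Ce^{-ct}$. By bounded multiplicity on spheres,
$$\sum_{\gamma\in\Sigma_n,\ D_\alpha(g,\gamma o)\ge t}w_0(\gamma)\le Ce^{-ct}.$$

Apply this estimate to $\bar\phi_0$. Since $D_\alpha(\gamma,go)$ is a fixed positive multiple of $D_{\alpha\circ\mathrm i}(g^{-1},\gamma^{-1}o)$, the first assertion follows for $x\in Go$. It extends to $X$ by continuity.

By Cauchy–Schwarz, $\varrho_k^2\le C\sum_{\Sigma_k}w_0e^{-2\varepsilon\operatorname{gap}}$. Suppose the right side is bounded below for all large $k$. Since $\ell(\gamma)\le C|\gamma|$, we get $\sum_{\ell\le n}w_0e^{-2\varepsilon\operatorname{gap}}\ge cn$ for large $n$. But this sum is $o(n)$ by (4.3) and the verification of (E2) in §4. ∎

**Proposition 9.** Every $\phi$ sufficiently close to $\phi_0$ with $\delta^\phi=1$ has (★) and satisfies $Z_n(\phi)\asymp1$.

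*Proof.* Recall that $\|\kappa(gh)-\kappa(g)\|$ and $\|\kappa(hg)-\kappa(g)\|$ are at most $\|\kappa(h)\|$. Suppose $\|\phi-\phi_0\|\le1/k$ and $\eta\in\Sigma_k$. Then (5.3) gives
$$w(\gamma\eta)\le C_1w(\gamma)w_0(\eta),\qquad w(\eta\gamma)\le C_1w_0(\eta)w(\gamma)\tag{5.5}$$
whenever the product in question is geodesic. The constant $C_1$ does not depend on $k$.

Fix $k$ with $3C_1\varrho_k\le\frac12$. Take $\phi=\sum c_\alpha\omega_\alpha$ within $1/k$ of $\phi_0$, and close enough that $\sum_{\alpha\notin\theta}\max(c_\alpha,0)\le\varepsilon/2$.

For $\alpha\in\Delta$ put $M_n=\sup_{x\in X}\sum_{\gamma\in\Sigma_n}w(\gamma)e^{\varepsilon D_\alpha(\gamma,x)}$. Factor each element of $\Sigma_{n+k}$ as $\gamma\eta$ with $\gamma\in\Sigma_n$ and $\eta\in\Sigma_k$. Raise Lemma 3(b) to the power $\varepsilon$, and use (5.5) and Lemma 8. This gives
$$M_{n+k}\le CZ_n+3C_1\varrho_kM_n\le CZ_n+\tfrac12M_n.$$
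Since $Z_n$ is bounded, so is $M_n$. Summing over $\alpha$, we find that $\sum_{\Sigma_n}w(\gamma)e^{\varepsilon D(\gamma,x)}$ is bounded uniformly in $n$ and $x\in X$.

For geodesic products, (2.3) gives $w(\gamma\eta)\le Cw(\gamma)w(\eta)e^{\varepsilon D(\gamma,\eta o)/2}$. Cauchy–Schwarz in $\gamma$ yields
$$Z_{n+j}\le C\sqrt{Z_n}\,Z_j\quad\text{for all }n,j.$$
By (5.2), $Z_n\ge C^{-2}$ for all $n\ge1$.

Finally put $N_n=\sum_{\gamma\in\Sigma_n}w(\gamma)e^{-\varepsilon\alpha\kappa(\gamma)}$. Lemma 3(c) and the second inequality in (5.5) give $N_{n+k}\le C_1\varrho_kN_n$. So $N_n\to0$ for each $\alpha$, and Lemma 7 applies. ∎

## 6. Analyticity: end of the proof of (B)

Keep $\phi_0$, $\mu$ and $\varepsilon$ from §5. Every point of $\Lambda$ is a limit of orbit points. Taking geodesic prefixes shows that, for each $k$, the open sets $O^\theta_{R_1+1}(\gamma)$ with $\gamma\in\Sigma_k$ cover $\Lambda$.

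Let $(\chi^0_\gamma)_{\gamma\in\Sigma_k}$ be a subordinate Lipschitz partition of unity on $\Lambda$, and set $\chi_\gamma^0=0$ for other $\gamma$. For $0<t<1$ define
$$\chi_\gamma=(1-t)\chi^0_\gamma+\frac{t\,\mathbf 1_{\Sigma_1}(\gamma)}{\#\Sigma_1},\qquad \mathcal L_\phi f(x)=\sum_\gamma\chi_\gamma(\gamma x)e^{-\phi B(\gamma,x)}f(\gamma x).$$
The operators $\mathcal L_\phi$ act on the Hölder space $C^\varepsilon(\Lambda)$ and depend analytically on $\phi$. Since $\sum\chi_\gamma=1$, every $\phi$-conformal measure on $\Lambda$ is fixed by $\mathcal L_\phi^*$. The measures from Proposition 9 live on $\Lambda$, since contracting conical limit points belong to $\Lambda$.

Write $\mathcal L=\mathcal L_{\phi_0}$, and let $[f]_\varepsilon$ be the Hölder seminorm. By (4.1) and Lemma 3(d),
$$[\mathcal Lf]_\varepsilon\le C(\varrho_k+t)[f]_\varepsilon+C_k\|f\|_\infty,$$
where $C$ is independent of $k$ and $t$. Fix $\alpha\in\theta$. For $y\in\Lambda$ we also have
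$$\sum_\gamma\chi_\gamma(y)\,\omega_\alpha B(\gamma,\gamma^{-1}y)\ge(1-t)\Big(\min_{\Sigma_k}\omega_\alpha\kappa-R_1-1\Big)-Ct.\tag{6.1}$$
Choose $k$ and $t$ so that $C(\varrho_k+t)\le\frac12$ and the right side of (6.1) is positive.

**A simple eigenvalue.** The Hölder inequality above and the compactness of $C^\varepsilon\hookrightarrow C^0$ imply, by Hennion's theorem [He], that $\mathcal L$ has essential spectral radius at most $\frac12$. Its spectral radius is at least $1$, since $\mathcal L^*\mu=\mu$.

A positive operator on $C^\varepsilon(\Lambda)$ whose spectral radius exceeds its essential spectral radius has a nonzero eigenfunction $h\ge0$ for the spectral radius [Nu]. The zero set of $h$ is closed and invariant under $\Sigma_1$, so $h>0$ by minimality of $\Lambda$. Integrating against $\mu$ shows that the eigenvalue is $1$. Normalize $\mu(h)=1$.

If $f$ is real and $\mathcal Lf=f$, then $f-\min(f/h)\,h$ is a nonnegative eigenfunction with a zero, so it vanishes. There is no Jordan block, because $\mu\circ(\mathcal L-1)=0$ and $\mu(h)=1$. Thus $1$ is a simple isolated eigenvalue.

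Analytic perturbation theory gives an eigenvalue $r(\phi)$ and a positive eigenfunction $h_\phi$, analytic near $\phi_0$, with $h_{\phi_0}=h$. Integrating against the measures of Proposition 9, and using (5.4), we get
$$r(\delta^\phi\phi)=1\quad\text{for all }\phi\text{ near }\phi_0.\tag{6.2}$$

**Derivatives.** Let $\phi_s=\phi_0+s\psi$ and $u_s=\log h_{\phi_s}$, and put
$$v_s(\gamma,x)=-\phi_sB(\gamma,x)+u_s(\gamma x)-u_s(x)-\log r(\phi_s).$$
Then $\sum_\gamma\chi_\gamma(\gamma x)e^{v_s(\gamma,x)}=1$. The transition probabilities $q_\gamma(x)=\chi_\gamma(\gamma x)e^{v_0(\gamma,x)}$ have stationary measure $h\mu$. Differentiate the identity once and twice at $s=0$, and integrate against $h\mu$. This gives
$$dr(\psi)=-\int\sum_\gamma\chi_\gamma(y)\,\psi B(\gamma,\gamma^{-1}y)\,h(y)\,d\mu(y),$$
$$\frac{d^2}{ds^2}\Big|_{s=0}\log r(\phi_s)=\int\sum_\gamma q_\gamma(x)\,\dot v_0(\gamma,x)^2\,h(x)\,d\mu(x).$$

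By (6.1), $dr(\omega_\alpha)<0$. Apply (6.2) and (5.4) to $\phi_0+s\omega_\alpha$ to get
$$O(s)\,dr(\phi_0)+s\,dr(\omega_\alpha)=o(s).$$
So the radial derivative $dr(\phi_0)$ is nonzero. By (6.2) and the implicit function theorem, $\delta^\phi$ is analytic near $\phi_0$, and $\{\delta^\phi=1\}$ coincides locally with $\{r=1\}$.

Let $dr(\psi)=0$, and suppose the second derivative above vanishes. Then $\dot v_0(\gamma,\cdot)=0$ for all $\gamma\in\Sigma_1$. Hence $\psi B(\gamma,x)=\dot u_0(\gamma x)-\dot u_0(x)$ for the generators, and so for all $\gamma$. Step 6 of Theorem 5 gives $\psi=0$. The second fundamental form is therefore definite at $\phi_0$, and hence nearby.

Let $\mathcal U$ be the cone over the union of small neighbourhoods of all such $\phi_0$. With Proposition 9, this proves (B). ∎

## 7. One non-Anosov root: proof of (C) and Corollary 2

Recall that $\psi_\Gamma(v)=\|v\|\inf_{\mathcal C}\tau_{\mathcal C}$. Here $\mathcal C$ runs over the open cones containing $v$, and $\tau_{\mathcal C}$ is the abscissa of convergence of $\sum_{\kappa(\gamma)\in\mathcal C}e^{-s\|\kappa(\gamma)\|}$.

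Assume the hypotheses of (C). Cover the unit vectors of $\mathfrak a^+\cap\ker\beta$ by finitely many open cones $\mathcal C$, on each of which $\inf\phi(v)/\|v\|>\tau_{\mathcal C}$. Since $\|\kappa(\gamma)\|\ge c|\gamma|-C$, there is $\varepsilon>0$ such that, for every $T$,
$$\sum_{\gamma\in\Sigma_n,\ \beta\kappa(\gamma)\le\varepsilon n+T}w(\gamma)\le C_Te^{-\varepsilon n}.\tag{7.1}$$
This gives the second hypothesis of Lemma 7. It remains to prove $\limsup Z_n>0$.

Let $L$ be the Levi subgroup of $P_\theta$, and put $K_L=K\cap L$. The space $\mathbb H=L/(K_L\exp\ker\beta)$ is a rank one symmetric space, with base point $z$. Each $l\in L$ lies in $K_Le^{H(l)}K_L$ for a unique $H(l)\in\mathfrak a$ with $\beta H(l)\ge0$. Scale the metric so that $d(z,lz)=\beta H(l)$.

**Lemma 10.** There is $C$ such that, for every word geodesic $\gamma_0,\dots,\gamma_N$, there are points $z_i\in\mathbb H$ with
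$$|d(z_i,z_j)-\beta\kappa(\gamma_i^{-1}\gamma_j)|\le C\quad\text{for all }i\le j.$$

*Proof.* In a non-elementary hyperbolic group, every geodesic segment lies uniformly close to a bi-infinite geodesic. Let $x$ and $y$ be its forward and backward endpoints. The pairs $\gamma_i^{-1}(x,y)$ lie in a fixed compact set of transverse pairs.

The space of transverse pairs in $\mathcal F_\theta$ is $G/L$. So $\gamma_i^{-1}(x,y)=g_iL$ with $g_i$ in a fixed compact set. Put $l_i=g_0^{-1}\gamma_0^{-1}\gamma_ig_i\in L$ and $z_i=l_iz$.

For $i\le j$ put $l=l_i^{-1}l_j=g_i^{-1}\gamma_i^{-1}\gamma_jg_j$. Then $\kappa(l)=\kappa(\gamma_i^{-1}\gamma_j)+O(1)$. Apply (5.1) along the geodesic and pass to the limit at $x$. This shows that $D_\theta(\gamma_i^{-1}\gamma_j,\gamma_j^{-1}x)$ is uniformly bounded. Hence so is
$$D_\alpha(l,P_\Delta)=\omega_\alpha\big(\kappa(l)-H(l)\big),\qquad\alpha\in\theta.$$

The number $e^{\omega_\alpha H(l)}$ is a singular value of $l_\alpha$. So this difference is either zero or at least $\alpha\kappa(l)$. When $j-i$ exceeds a uniform constant, it is therefore zero for all $\alpha\in\theta$.

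In that case $\kappa(l)-H(l)$ is orthogonal to $\ker\beta$. The two vectors have the same norm, and $\beta$ is nonnegative on both, so they are equal. For bounded $j-i$, both vectors are bounded. ∎

**Lemma 11.** There is $C$ with the following property. For each $\gamma\in\Sigma_N$ and $0\le n\le N$, there are $i\le n\le j$ and a factorization $\gamma=\gamma'\eta\gamma''$, with lengths $i$, $j-i$ and $N-j$, such that
$$\beta\kappa(\eta)\le\varepsilon|\eta|+C,\qquad\|\kappa(\gamma)-\kappa(\gamma')-\kappa(\eta)-\kappa(\gamma'')\|\le C.$$

*Proof.* Apply Lemma 10 to a geodesic from $e$ to $\gamma$. The steps $d(z_k,z_{k+1})$ are at most a constant $b$. Let $t_k\in[0,d(z_0,z_N)]$ be the position of the nearest-point projection of $z_k$ to $[z_0,z_N]$. Then $|t_{k+1}-t_k|\le b$.

In negative curvature this projection contracts exponentially in the distance to the segment. So there is $R=R(\varepsilon,b)$ such that $|t_{k+1}-t_k|\le\varepsilon$ whenever $z_k$ or $z_{k+1}$ is farther than $R$ from the segment. Call $k$ *near* if $z_k$ is within $R$ of the segment.

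Among pairs of near indices with $i\le n\le j$ and $t_i\le t_j$, choose one that minimizes $j-i$. Such pairs exist, since $(0,N)$ is one. By minimality, no $k$ with $i<k<j$ and $t_k\in[t_i,t_j]$ is near.

If $t_j-t_i>b$, no step jumps over the interval $[t_i,t_j]$. Clamp the sequence $t_i,\dots,t_j$ to this interval. Each step except the first and last then has size at most $\varepsilon$. So in all cases $t_j-t_i\le2b+\varepsilon(j-i)$. Since $i$ and $j$ are near,
$$d(z_i,z_j)\le\varepsilon(j-i)+2b+2R,$$
$$0\le d(z_0,z_i)+d(z_i,z_j)+d(z_j,z_N)-d(z_0,z_N)\le4R.$$

Cut the word at $i$ and $j$. By Lemma 10, the first assertion holds, and $\beta\kappa$ is additive over the three factors up to a constant. By (5.1), so is $\omega_\alpha\kappa$ for each $\alpha\in\theta$. These forms and $\beta$ are a basis of $\mathfrak a^*$. ∎

**Proof of (C).** Put $\tilde Z_n=\sum_{i\le n}e^{-\varepsilon(n-i)}Z_i$. Lemma 11 and (7.1) give
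$$Z_{n+k}\le C\sum_{i\le n\le j\le n+k}Z_i\,e^{-\varepsilon(j-i)}Z_{n+k-j}=C\tilde Z_n\tilde Z_k.$$
Suppose $Z_n\to0$, so that $\tilde Z_n\to0$. Choose $k\ge1$ with $C\tilde Z_k\le(1-e^{-\varepsilon/2})/4$. Then choose $1<s<e^{\varepsilon/2}$ with $s^k\le2$. For every $N$,
$$\sum_{n\le N}Z_{n+k}s^{n+k}\le\frac12\sum_{n\le N}Z_ns^n.$$
Hence $\sum Z_ns^n<\infty$, contradicting (5.2). So $\limsup Z_n>0$, and Lemma 7 proves (C). ∎

**Proof of Corollary 2.** We use these facts from [Q1]. The function $\psi_\Gamma$ is concave. It is nonnegative on the limit cone, positive on its interior, and $-\infty$ outside it. The series $\sum w_\phi(\gamma)$ converges if $\phi>\psi_\Gamma$ on $\mathfrak a^+\smallsetminus\{0\}$, and diverges if $\phi<\psi_\Gamma$ somewhere. In particular $\phi\ge\psi_\Gamma$ for all $\phi\in\mathcal Q$.

By homogeneity, extreme points of $\mathcal Q$ have $\delta^\phi=1$. If $\theta=\Delta$, part (B) covers all of them.

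Otherwise $\Delta\smallsetminus\theta=\{\beta\}$, and $\mathfrak a^+\cap\ker\beta$ is a ray $\mathbb R_{\ge0}v$. An extreme point not covered by (C) satisfies $\phi(v)=\psi_\Gamma(v)$. Two such points would have the form $\phi$ and $\phi+t\beta$ with $t>0$. But $\phi+2t\beta\in\mathcal Q$, so the second is not extreme. Thus there is at most one exception.

Suppose $\psi_\Gamma$ is not differentiable at an interior point $u$ of the limit cone. Then there are distinct $\phi_1,\phi_2\ge\psi_\Gamma$ with $\phi_j(u)=\psi_\Gamma(u)>0$. In rank two they agree only on $\mathbb Ru$. So every $\phi$ in the open segment between them exceeds $\psi_\Gamma$ off $\mathbb Ru$, and hence has $\delta^\phi=1$.

By (B) or (C), all these forms are extreme points of $\mathcal Q$, which is absurd. So $\psi_\Gamma$ is differentiable on the interior of the limit cone, and therefore $C^1$ there by concavity. ∎

**Sharpness.** In [KZ, Remark 1.9] there is a Zariski dense $P_{\alpha_1}$-Anosov subgroup of $\mathrm{PSL}_2(\mathbb R)\times\mathrm{PSL}_2(\mathbb C)$ for which double ergodicity fails at $\phi=\delta^{\alpha_2}\alpha_2$. Here $\beta=\alpha_2$, and (C) forces $\psi_\Gamma(v)=\phi(v)=0$.

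The line $\mathbb R\alpha_2$ therefore supports $\mathcal Q$, and meets it in the ray $\{t\phi:t\ge1\}$. So $\phi$ is an extreme point without (★). The exception in Corollary 2 and the wall hypothesis in (C) cannot be removed.

## References

- [AS] J. Aaronson, D. Sullivan, *Rational ergodicity of geodesic flows*, Ergodic Theory Dynam. Systems 4 (1984).
- [BF] U. Bader, A. Furman, *Some ergodic properties of metrics on hyperbolic groups*, arXiv:1707.02020.
- [Be] Y. Benoist, *Propriétés asymptotiques des groupes linéaires*, Geom. Funct. Anal. 7 (1997).
- [BQ] Y. Benoist, J.-F. Quint, *Random walks on reductive groups*, Springer, 2016.
- [BPS] J. Bochi, R. Potrie, A. Sambarino, *Anosov representations and dominated splittings*, J. Eur. Math. Soc. 21 (2019).
- [CZZ] R. Canary, T. Zhang, A. Zimmer, *Patterson–Sullivan measures for transverse subgroups*, arXiv:2304.11515.
- [GL] Y. Guivarc'h, É. Le Page, *Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions*, Ann. Inst. H. Poincaré Probab. Statist. 52 (2016).
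- [He] H. Hennion, *Sur un théorème spectral et son application aux noyaux lipchitziens*, Proc. Amer. Math. Soc. 118 (1993).
- [KLP] M. Kapovich, B. Leeb, J. Porti, *Anosov subgroups: dynamical and geometric characterizations*, Eur. J. Math. 3 (2017).
- [KOZ] D. M. Kim, H. Oh, A. Zimmer, *Strict concavity of the growth indicator function for relatively Anosov groups*, arXiv:2607.13760.
- [KZ] D. M. Kim, A. Zimmer, *Measurable boundary maps and Patterson–Sullivan measures for non-Borel Anosov groups on the Furstenberg boundary*, arXiv:2603.28694.
- [KZ2] D. M. Kim, A. Zimmer, *Vector-valued horofunction boundaries and Patterson–Sullivan measures*, arXiv:2603.28693.
- [LO] M. Lee, H. Oh, *Dichotomy and measures on limit sets of Anosov groups*, arXiv:2203.06794.
- [MQ] R. Mohammadpour, A. Quas, *Non-unique equilibrium measures and freezing phase transitions for matrix cocycles for negative $t$*, arXiv:2507.01148.
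- [Nu] R. Nussbaum, *Eigenvectors of nonlinear positive operators and the linear Krein–Rutman theorem*, Lecture Notes in Math. 886 (1981).
- [PSW] M. B. Pozzetti, A. Sambarino, A. Wienhard, *Anosov representations with Lipschitz limit set*, Geom. Topol. 27 (2023).
- [Q1] J.-F. Quint, *Divergence exponentielle des sous-groupes discrets en rang supérieur*, Comment. Math. Helv. 77 (2002).
- [Q2] J.-F. Quint, *Mesures de Patterson–Sullivan en rang supérieur*, Geom. Funct. Anal. 12 (2002).
- [RW] E. Reyes, T. Wang, *Regularity of Manhattan manifolds and exact dimensionality for relatively Anosov groups*, arXiv:2607.13730.
- [Ru] T. Rush, *On the superadditive pressure for 1-typical, one-step, matrix-cocycle potentials*, arXiv:2308.16694.
- [Sa] A. Sambarino, *A report on an ergodic dichotomy*, Ergodic Theory Dynam. Systems 44 (2024).
- [Ya] W. Yang, *Statistically convex-cocompact actions of groups with contracting elements*, Int. Math. Res. Not. (2019).
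- [Yao] Z. Yao, *Entropy rigidity for maximal representations*, arXiv:2601.03585.
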